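# The Number of Gravitational-Wave Candidates Grows Faster than the Surveyed Hypervolume: An Exact Growth Law and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The introduction to GWTC-4.0 models the number of candidates with probability of astrophysical origin $p\ge1/2$ as proportional to the surveyed hypervolume $VT$. We replace this proportionality with an exact law, within the Poisson mixture model that defines $p$. For Gaussian noise and sources uniform in Euclidean volume, we prove that the expected count per unit $VT$ increases strictly with $V$, for every waveform family and every detector network. The growth exponent is at most $1+(3+o(1))/\zeta^2$, where $\zeta$ is the Gaussian significance of the catalog threshold, and the constant 3 cannot be reduced. The main step is an explicit bound on catalog contamination, which is sharp to all orders in $1/\zeta$ and extends to non-Euclidean populations. For an arbitrary population we also find the exact frequency weight that replaces the $f^{-7/3}$ of the inspiral range. It is the power spectrum of the posterior-mean waveforms of marginal candidates.

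## 1. OVERVIEW

### 1.1. *Candidates and Hypervolume*

Abac et al. (2025a) summarize version 4.0 of the Gravitational-Wave Transient Catalog (GWTC) by plotting the number of candidates with $p\ge1/2$ against $VT$, together with a Poisson fit (their Figure 3). Here $T$ is the observing time, and $V$ follows from the binary neutron star (BNS) range (Finn & Chernoff 1993; Chen et al. 2021). The implied model is

$$\text{expected count}\propto VT,\qquad V\propto\left[\int_0^\infty \frac{f^{-7/3}}{S_n(f)}\,df\right]^{3/2},\tag{1}$$

where $S_n$ is the noise power spectral density. The authors present this as an approximation, and GWTC-5.0 retains it (Abac et al. 2026a). Davis & Capote (2025) resolve the range by frequency, using the same inspiral weight.

More accurate sensitivities come from simulated signals (Abac et al. 2026b), from fits to them (Lorenzo-Medina et al. 2026), or from semianalytic models (Essick 2023). These are normally evaluated at a fixed threshold in false alarm rate or signal-to-noise ratio (SNR). The cut $p\ge1/2$ is not such a threshold, because $p$ depends on the signal rate (Farr et al. 2015).

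The closest earlier work is Lynch et al. (2018). Using an exponential fit to one search background, they found numerically that a more sensitive detector tolerates a higher false alarm rate at the same purity. We know of no earlier exact growth law for the count, and of no bound on its growth that holds for all waveform families.

### 1.2. *Results and Methods*

We obtain four results.

- Exact growth exponents, valid in any noise (Theorem 1).
- The exact response of the catalog to a change in the noise spectrum, valid for any population (Theorem 2).
- Strictly superlinear growth of the plotted count in Gaussian noise, with a sharp upper limit (Theorems 3 and 5).
- A sharp bound on contamination that is independent of the waveforms and the network (Theorem 4).

Theorem 1 is elementary, and uses the reweighting of $p$ familiar from Galaudage et al. (2020). Theorem 2 is an identity of de Bruijn type (Guo et al. 2005; Valero Toranzo et al. 2016), applied here to catalog counts. Theorem 3 adapts a tangent-line argument of Gozlan et al. (2017). The reduction to one dimension behind Theorem 4 follows the idea of Gaussian rearrangement (Borell 1985). McCullagh & Polson (2018) studied power-law amplitudes for a single Gaussian variable.

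### 1.3. *Outline*

Section 2 defines the model. Sections 3 and 4 derive the exact laws, and Section 5 proves the bounds. Section 6 discusses the size of the effect. Appendix A states the cited mathematical results, and Appendix B justifies the differentiations and integrations by parts.

## 2. THE CATALOG MODEL

### 2.1. *Trials and Counts*

We use the Poisson mixture of Farr et al. (2015), with short data segments as trials (cf. Smith & Thrane 2018). Noise trials occur at rate $1/\tau$, and their data have law $P_0$. Signal trials have intensity measure $Q/\tau$, where $Q$ has a density with respect to $P_0$ and total mass $\mu<1$. Overlapping signals are neglected. The odds, log odds, and probability of astrophysical origin are

$$\Lambda=dQ/dP_0,\qquad \ell=\ln\Lambda,\qquad p=\Lambda/(1+\Lambda).\tag{2}$$

The catalog consists of the trials with $\ell\ge0$. All counts below are expectations per noise trial, so the count in a run is larger by the factor $T/\tau$. Table 1 collects the notation.

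We write $b(t)$ for the density of $\ell$ under $P_0$. Its density under $Q$ is then $e^tb(t)$.

**Table 1.** Parameters describing a catalog. All are dimensionless.

| Parameter name | Symbol | Notes |
|---|---|---|
| True count | $F$ | $Q(\ell\ge0)$ |
| False count | $B$ | $P_0(\ell\ge0)$ |
| Candidate count | $N$ | $F+B$, the quantity in Equation (1) |
| Net yield | $J$ | $F-B$ |
| Contamination | $C$ | $B/F<1$ |
| Marginal density | $b$ | $b(0)$, the same for signals and noise |
| Threshold significance | $\zeta$ | $B=\bar\Phi(\zeta)$, with $\bar\Phi$ the normal tail |

### 2.2. *Gaussian Noise*

In Gaussian noise, the whitened network data form a vector $\mathbf d\in\mathbb R^k$. Then $P_0$ is the standard Gaussian measure $\gamma$, with density $\varphi_k$. No bound below depends on $k$. A population is a measure $\nu$ of mass $\mu$ on whitened signals $h$, not concentrated at zero, and

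$$\Lambda(\mathbf d)=\int \exp\!\left(\langle h|\mathbf d\rangle-\tfrac12|h|^2\right)\nu(dh).\tag{3}$$

The gradient $\nabla\ell=\hat h$ is the posterior-mean waveform under the signal hypothesis. The Hessian of $\ell$ is the posterior covariance, so $\ell$ is convex. We define

$$m(t)=\mathbb E\big[\,|\hat h|^2\ \big|\ \ell=t\,\big],\qquad m=m(0).\tag{4}$$

Thus $m$ is the mean squared SNR of the posterior-mean waveform of a marginal candidate.

### 2.3. *Populations*

Write $h=\rho u$, where $\rho$ is the optimal SNR and $|u|=1$. A *Euclidean* population has the usual $\rho^{-4}$ law (Schutz 2011),

$$\nu(dh)=3\mu\rho_0^3\,\rho^{-4}\,d\rho\;\pi(du),\qquad \rho\ge\rho_0.\tag{5}$$

Sources below the fixed cutoff $\rho_0$ are not counted as signals. The distribution $\pi$ of shapes is arbitrary. It may include precession, eccentricity, higher multipoles, and any network response. If the noise is reduced by an overall factor, then $P_0$ and $\pi$ are unchanged and $\mu\propto V$. Derivatives with respect to $V$ refer to this change.

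For a general population, let $\nu_s$ be the image of $\nu$ under $h\mapsto sh$. We say that $\nu$ has *growth index* $n>0$ if

$$\nu_s\le s^n\nu\qquad\text{for all }s\ge1.\tag{6}$$

Equation (5) has index 3. A cosmological population has index $n$ if, at fixed detector-frame parameters, its number of sources per unit $\ln D_{\rm L}$ has logarithmic slope at most $n$ in the luminosity distance $D_{\rm L}$.

## 3. GROWTH WITH SENSITIVE VOLUME

In this section the noise need not be Gaussian, and the data may be any summary used by a search.

**Theorem 1.** *Suppose that $Q\propto V$, that $P_0$ is fixed, and that $b(t)$ is continuous at zero. Then*

$$\frac{d\ln F}{d\ln V}=1+\frac bF,\qquad \frac{d\ln J}{d\ln V}=\frac1{1-C},\qquad \frac{d\ln N}{d\ln V}=1+\frac{2b-B}{N}.\tag{7}$$

*Moreover, if $p_i$ are the probabilities of the trials at volume $V$, then for every $x>0$,*

$$N(xV)=\mathbb E\sum_i(1-p_i+xp_i)\,\mathbf 1[xp_i\ge1-p_i].\tag{8}$$

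*Proof.* Multiplying $V$ by $x$ adds $\ln x$ to $\ell$. Hence

$$F(xV)=x\,Q(\ell\ge-\ln x),\qquad B(xV)=P_0(\ell\ge-\ln x).$$

Differentiating gives $dF/d\ln V=F+b$ and $dB/d\ln V=b$, which imply Equation (7). The trials have intensity $(1+\Lambda)P_0$, and $(1-p+xp)(1+\Lambda)=1+x\Lambda$. This gives Equation (8). ∎

For $x\le1$, Equation (8) uses only cataloged candidates. One catalog therefore gives an unbiased estimate of the count at every lower sensitivity.

Equation (7) shows that the net yield is superlinear whenever $B>0$. It leaves open both the sign of the correction to $N$ and its possible size. Section 5 settles these for Gaussian noise.

## 4. RESPONSE TO THE NOISE SPECTRUM

We now hold an arbitrary population fixed and vary the spectrum $S_I(f)$ of each detector $I$. Let $\hat h_I(f)$ be the posterior-mean strain in that detector.

**Theorem 2.** *In Gaussian noise, the first variation of the net yield is*

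$$\delta J=2b\sum_I\int_0^\infty \mathbb E\big[\,|\hat h_I(f)|^2\ \big|\ \ell=0\,\big]\;\delta\!\left[\frac1{S_I(f)}\right]df.\tag{9}$$

*Proof.* The change replaces $h$ by $\mathsf A_\epsilon h$, where $\mathsf A_0$ is the identity and $\mathsf K=\partial_\epsilon\mathsf A_\epsilon|_{\epsilon=0}$ is symmetric. By the definition of SNR,

$$2\langle h|\mathsf Kh\rangle=4\sum_I\int_0^\infty|h_I(f)|^2\,\delta[1/S_I]\,df.\tag{10}$$

Differentiating Equation (3) gives

$$\varphi_k\,\partial_\epsilon\Lambda=-\nabla\cdot(\varphi_k\mathsf K\nabla\Lambda).\tag{11}$$

Set $J(t)=\int(\Lambda-e^t)_+\,d\gamma=\mu-\int\min(\Lambda,e^t)\,d\gamma$, so that $J(0)=J$. With $d\sigma$ the surface element, the divergence theorem and the coarea formula give

$$\begin{aligned}\partial_\epsilon J(t)&=-\int_{\ell<t}\partial_\epsilon\Lambda\,d\gamma
=e^t\int_{\ell=t}\langle\hat h|\mathsf K\hat h\rangle\frac{\varphi_k}{|\hat h|}\,d\sigma\\
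&=e^tb(t)\,\mathbb E\big[\langle\hat h|\mathsf K\hat h\rangle\ \big|\ \ell=t\big].\end{aligned}\tag{12}$$

Taking $t=0$ and using Equation (10) proves the claim. ∎

Equation (1) would put a multiple of $f^{-7/3}$ under the integral in Equation (9). The exact weight already includes the mass distribution, cosmology, and the motion of the threshold.

*Euclidean populations*—Take $\mathsf K$ to be the identity. For Equation (5), $\nu_s$ equals $s^3\nu$ restricted to $\rho\ge s\rho_0$. Hence $\partial_s\Lambda=3\Lambda-3\mu\Lambda_*$ at $s=1$, where $\Lambda_*$ is the likelihood ratio for signals of SNR exactly $\rho_0$. Let $\eta$ be the probability that such a signal is cataloged. Equation (12) becomes $bm=3(F-\mu\eta)$, and therefore

$$\frac{d\ln F}{d\ln V}=1+\frac3m\left(1-\frac{\mu\eta}{F}\right).\tag{13}$$

When signals at the cutoff are rarely cataloged, the exponent is $1+3/m$. The whole waveform family enters through this one number.

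*Glitches*—A smoothed version of Equation (9) allows for non-Gaussian transients. Let noise and signal trials contain additive waveforms drawn from $\nu_0$ and $\nu_1$. Assume both measures are fixed in strain units and have finite second moments. Define $\Lambda_j$ and $\hat h_j$ as in Section 2.2, so that $p=\Lambda_1/(\Lambda_0+\Lambda_1)$. Consider

$$Z=\mathbb E\sum_ip_i^2=\int\Psi\,d\gamma,\qquad \Psi=\frac{\Lambda_1^2}{\Lambda_0+\Lambda_1}.$$

Equation (11) holds for each $\Lambda_j$. One integration by parts gives

$$\partial_\epsilon Z=\int\sum_{j,l}\Psi_{jl}\langle\nabla\Lambda_j|\mathsf K\nabla\Lambda_l\rangle\,d\gamma
=2\int\frac{\Lambda_0^2\Lambda_1^2}{(\Lambda_0+\Lambda_1)^3}\langle\Delta|\mathsf K\Delta\rangle\,d\gamma,$$

where $\Delta=\hat h_1-\hat h_0$ and subscripts on $\Psi$ denote partial derivatives. The first derivatives of $\Psi$ are bounded, and the moment assumption makes each integrand integrable. Thus

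$$\delta Z=4\sum_I\int_0^\infty\mathbb E\Big[\sum_ip_i^2(1-p_i)^2|\Delta_{i,I}(f)|^2\Big]\,\delta[1/S_I]\,df.\tag{14}$$

The sum over trials is an unbiased estimate of the frequency weight, and it needs no simulated signals.

## 5. SHARP BOUNDS IN GAUSSIAN NOISE

### 5.1. *Strictly Superlinear Growth*

Define $y(t)$ by $\gamma(\ell\le t)=\Phi(y(t))$. The sublevel sets of $\ell$ are convex, so Ehrhard's inequality makes $y(t)$ concave. Its inverse $t(y)$ is therefore convex, with $t(\zeta)=0$.

The true count at significance $y$ is

$$G(y)=\int_y^\infty e^{t(v)}\varphi(v)\,dv,\qquad G(\zeta)=F,\quad G(-\infty)=\mu.\tag{15}$$

We also have $b(t(y))=\varphi(y)/t'(y)$. Put $a=t'(\zeta)>0$ and $\lambda=\varphi(\zeta)/B>\zeta$. Then $b=B\lambda/a$, and convexity gives

$$t(y)\ge a(y-\zeta).\tag{16}$$

**Theorem 3.** *For every Euclidean population, $w=(\zeta^2+2\ln\mu)^{1/2}$ is real and smaller than $\zeta$, and*

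$$0<\frac BN\left(\frac{2\lambda}{\zeta+w}-1\right)\le\frac{d\ln N}{d\ln V}-1\le\frac BN\left(\frac{2\lambda}{\zeta-w}-1\right).\tag{17}$$

*Proof.* Equations (15) and (16) give

$$\mu\ge e^{a^2/2-a\zeta}.\tag{18}$$

Since $a>0$ and $\mu<1$, it follows that $\zeta>0$ and $|a-\zeta|\le w<\zeta$. By Equation (7), the middle expression in Equation (17) equals $(B/N)(2\lambda/a-1)$. The lower bound is positive because $\zeta+w<2\lambda$. ∎

In particular, $VT$ does not determine the count. Of two runs with equal $VT$, the shorter and more sensitive one has more expected candidates.

Since $B\le e^{-\zeta^2/2}$, we have $w^2\le2\ln(\mu/B)$. For large $\zeta$ with $\ln(\mu/B)=o(\zeta^2)$, the two bounds agree to leading order. The excess exponent then equals the false fraction $B/N$ of the catalog.

### 5.2. *Reduction to One Dimension*

**Lemma.** *If $\nu$ has growth index $n$, then*

$$G''+yG'+nG\ge0\qquad\text{for all }y.\tag{19}$$

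*Proof.* Fix $y$ and write $t=t(y)$. By Equation (6), the odds for $\nu_s$ are at most $s^n\Lambda$. The quantity $J(t)$ for $\nu_s$ is therefore at most $\int(s^n\Lambda-e^t)_+\,d\gamma$, with equality at $s=1$. Comparing right derivatives and using Equation (12) gives

$$e^tb(t)m(t)\le nG(y).\tag{20}$$

The Cauchy–Schwarz inequality, followed by Gaussian isoperimetry, gives

$$b(t)^2m(t)=\int_{\ell=t}\frac{\varphi_k}{|\hat h|}\,d\sigma\int_{\ell=t}|\hat h|\,\varphi_k\,d\sigma\ge\left(\int_{\ell=t}\varphi_k\,d\sigma\right)^2\ge\varphi(y)^2.$$

Hence $b(t)m(t)\ge\varphi(y)t'(y)$. Finally, Equation (15) gives $G''+yG'=-e^t\varphi(y)t'(y)$. By Equation (20), this is at least $-nG$. ∎

### 5.3. *Contamination*

We compare $G$ with a function $Y$ that satisfies

$$Y''+yY'+nY=0,\qquad Y(y_0)=0,\qquad Y>0\ \text{ for }y>y_0,\tag{21}$$

and is normalized so that $Y\sim y^{-n}$. Such a function exists for every $n$ (Appendix A). Set $\kappa=Y'(y_0)/\varphi(y_0)$.

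For $n=3$ we take

$$Y(y)=\tfrac12\big[(y^2-1)D(y)-y\big],\qquad D(y)=e^{-y^2/2}\int_0^ye^{v^2/2}\,dv.\tag{22}$$

Here $D$ is a rescaled Dawson integral, $y_0\simeq2.124$, and $\kappa\simeq6.81$.

**Theorem 4.** *Let $\nu$ have growth index $n$, and suppose that $\zeta>y_0$ and $\kappa\mu<Y(\zeta)$. Then*

$$C\le\frac{\bar\Phi(\zeta)}{\varphi(\zeta)}\;\frac{-Y'(\zeta)}{Y(\zeta)-\kappa\mu}.\tag{23}$$

*Under $h\mapsto sh$, the net yield satisfies $d\ln J/d\ln s\le n/(1-C)$.*

*Proof.* Define $W=(G'Y-GY')/\varphi$. For $y\ge y_0$, Equations (19) and (21) give

$$W'=\frac Y\varphi\,(G''+yG'+nG)\ge0.\tag{24}$$

Since $W(y_0)=-\kappa G(y_0)\ge-\kappa\mu$, we obtain

$$W(y)\ge-\kappa\mu\qquad(y\ge y_0).\tag{25}$$

At $y=\zeta$ we have $G=F$ and $G'=-\varphi(\zeta)$. Equation (25) then reads

$$\frac{\varphi(\zeta)}F\le\frac{-Y'(\zeta)}{Y(\zeta)-\kappa\mu}.\tag{26}$$

Multiplying by $\bar\Phi(\zeta)/\varphi(\zeta)$ proves Equation (23). The last claim is Equation (20) at $t=0$, divided by $J=F(1-C)$. ∎

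For large $\zeta$ and $\mu\ll\zeta^{-n}$, the right side of Equation (23) is asymptotic to $n/\zeta^2$. Table 2 gives values for $n=3$.

**Table 2.** The bound of Equation (23) for $n=3$, written as $C\le C_0/(1-K_0\mu)$.

| $\zeta$ | $B$ | $C_0$ | $K_0$ |
|---|---|---|---|
| 4.5 | $3.4\times10^{-6}$ | 0.20 | $4.1\times10^2$ |
| 5 | $2.9\times10^{-7}$ | 0.15 | $6.2\times10^2$ |
| 6 | $9.9\times10^{-10}$ | 0.094 | $1.2\times10^3$ |

*Comparing two runs*—For a Euclidean population, $g=G/\mu$ does not depend on $V$, and $F/V\propto g(\zeta(V))$. The significance $\zeta(V)$ decreases strictly with $V$. Suppose that $\zeta>y_0$ and $\kappa\mu/Y(\zeta)\le\theta<1$ throughout $V_1\le V\le V_2$. Equation (26) gives $-g'/g\le(-Y'/Y)/(1-\theta)$ at each threshold. Integrating from $\zeta_2=\zeta(V_2)$ to $\zeta_1=\zeta(V_1)$ yields

$$1<\frac{F(V_2)/V_2}{F(V_1)/V_1}\le\left[\frac{Y(\zeta_2)}{Y(\zeta_1)}\right]^{1/(1-\theta)}.\tag{27}$$

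### 5.4. *The Largest Growth Exponent*

**Theorem 5.** *For Euclidean populations with $\mu\le e^{-\zeta}$, as $\zeta\to\infty$,*

$$\max\left\{\frac{d\ln F}{d\ln V},\ \frac{d\ln N}{d\ln V}\right\}\le1+\frac3{\zeta^2}\left[1+O\!\left(\frac{\ln^2\zeta}{\zeta^2}\right)\right].\tag{28}$$

*The implied constant is absolute.*

*Proof.* By Equation (7), it suffices to bound $b/F$ and $(2b-B)/F$. Equation (18) and $\mu\le e^{-\zeta}$ give $a\ge1$. Equation (26) gives

$$\varphi(\zeta)/F\le(3/\zeta)[1+O(\zeta^{-2})].\tag{29}$$

Also $\lambda=\zeta[1+O(\zeta^{-2})]$. Since $2/a\le\lambda/a^2+1/\lambda$,

$$2b-B=\varphi(\zeta)\left(\frac2a-\frac1\lambda\right)\le U,\qquad U=\frac{\varphi(\zeta)\lambda}{a^2}.$$

If $a\ge\zeta$, both $b=\varphi(\zeta)/a$ and $U$ are at most $\varphi(\zeta)\lambda/\zeta^2$. Equation (29) then proves the claim.

Suppose instead that $1\le a<\zeta$. Then $b\le U$, so only $U$ needs to be bounded. Put $\delta=4\ln\zeta/(\zeta-1)$. Equation (16) and Jensen's inequality give

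$$G(\zeta-\delta)-F\ge\varphi(\zeta)\int_0^\delta e^{(\zeta-a)v-v^2/2}\,dv\ge\varphi(\zeta)\,\delta\,e^{-\delta^2/2}e^{(\zeta-a)\delta/2}.$$

The function $a^2e^{(\zeta-a)\delta/2}$ is log-concave in $a$, and it equals $\zeta^2$ at both $a=1$ and $a=\zeta$. It is therefore at least $\zeta^2$ between them, so

$$G(\zeta-\delta)-F\ge U\,\frac{\zeta^2}\lambda\,\delta\,e^{-\delta^2/2}.\tag{30}$$

For an upper bound, Equation (25) says that $(G/Y)'\ge-\kappa\mu\varphi/Y^2$. Integrating over $[\zeta-\delta,\zeta]$ gives

$$G(\zeta-\delta)-F\le F\left[\frac{Y(\zeta-\delta)}{Y(\zeta)}-1\right]+O\!\left(\mu\zeta^3\delta\,\varphi(\zeta)e^{\zeta\delta}\right).$$

The bracket equals $(3\delta/\zeta)[1+O(\delta/\zeta)]$. The last term is $O(\delta F\zeta^6e^{-\zeta})$, by Equation (29) and $e^{\zeta\delta}=O(\zeta^4)$. Comparison with Equation (30) yields $U/F\le(3/\zeta^2)[1+O(\delta^2)]$, as required. ∎

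### 5.5. *Sharpness*

The bounds are attained asymptotically by a single known waveform. Fix $u$ and $\rho_0$, take $h=\rho u$ with

$$\nu(d\rho)=n\mu\rho_0^n\rho^{-n-1}\,d\rho,\qquad\rho\ge\rho_0,$$

and let $\mu\to0$, so that $\zeta\to\infty$. This population has growth index $n$. The odds increase with $\langle u|\mathbf d\rangle$, so $G(y)=\int\bar\Phi(y-\rho)\,\nu(d\rho)$.

We have $(\partial_y^2+y\partial_y)\bar\Phi(y-\rho)=-\rho\,\partial_\rho\bar\Phi(y-\rho)$. Integration by parts in $\rho$ therefore gives

$$G''+yG'+nG=n\mu\,\bar\Phi(y-\rho_0).\tag{31}$$

Since $\bar\Phi(y-\rho_0)/\varphi(y)=O(e^{\rho_0y})$, Equation (24) implies $W(\zeta)=O(\mu e^{\rho_0\zeta})$.

The threshold condition is $\varphi(\zeta)=\int\varphi(\zeta-\rho)\,\nu(d\rho)$. Restricting the integral to $[\zeta,\zeta+1]$ shows that $\mu=O(\zeta^{n+1}\varphi(\zeta))$. In particular, $\mu\le e^{-\zeta}$ for large $\zeta$.

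By the definition of $W$, we have exactly $\varphi(\zeta)/F=-Y'(\zeta)/[Y(\zeta)+W(\zeta)]$. The ratio of $C$ to the bound in Equation (23) is thus

$$\frac{Y(\zeta)-\kappa\mu}{Y(\zeta)+W(\zeta)}=1-O\!\left(e^{-\zeta^2/2+O(\zeta)}\right).$$

This proves sharpness to all orders in $1/\zeta$.

At $y=\zeta$, Equation (31) reads $a\varphi(\zeta)=nF-n\mu\bar\Phi(\zeta-\rho_0)$. Hence $a=\zeta[1+O(\zeta^{-2})]$, and both $b/F$ and $C$ equal $n/\zeta^2+O(\zeta^{-4})$. For $n=3$, Equation (7) gives

$$\frac{d\ln N}{d\ln V}=1+\frac3{\zeta^2}+O(\zeta^{-4}).$$

The constant in Theorem 5 is therefore optimal.

## 6. OBSERVING RUNS

Abac et al. (2025a) report two-detector hypervolumes of $1.59\times10^{-4}\,\mathrm{Gpc^3\,yr}$ in 49.0 d for the first observing run (O1), and $4.44\times10^{-3}\,\mathrm{Gpc^3\,yr}$ in 126.5 d for the first part of the fourth (O4a). The mean sensitive volume thus grew by a factor of 10.8. If $m=50$ over this interval, Equation (13) raises the true count per unit $VT$ by about 15%.

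The exponent of the net yield can be read from a catalog. GWTC-4.0 lists 128 O4a candidates (Abac et al. 2025b). Williams & Williams (2026) expect 13.4 terrestrial candidates among the 42 near threshold. Treating the rest as signals gives $C\approx0.12$, and Equation (7) gives $d\ln J/d\ln V\approx1.13$. If this exponent held between O1 and O4a, the net yield per unit $VT$ would grow by a factor of about 1.4.

These numbers are illustrations, not measurements. The published probabilities come from several searches, the noise spectra changed shape, and black hole binaries are not Euclidean. The early runs also contain too few candidates to resolve corrections of this size, so there is no conflict with the published fit.

## 7. SYNOPSIS

For a Euclidean population in Gaussian noise, the expected number of candidates with $p\ge1/2$ always grows faster than the sensitive volume. Equation (7) gives the exponent exactly, and Theorem 5 gives its sharp upper limit. A single known waveform is asymptotically the extreme case for both growth and contamination.

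The results assume calibrated probabilities and non-overlapping signals. The bounds also assume Gaussian noise and the full odds of Equation (3). For cosmological populations we obtain the exact response of the net yield and, for finite growth index, the contamination bound. We do not claim that their candidate count is superlinear, since cosmological effects may outweigh the motion of the threshold.

*Data availability:* No strain data were analyzed and no simulations were performed.

## A. CONVENTIONS AND CITED RESULTS

The standard normal density and distribution function are $\varphi$ and $\Phi$, and $\bar\Phi=1-\Phi$. Frequency integrals stand for sums over the frequency bins of a trial.

*Ehrhard's inequality* (Ehrhard 1983)—For convex sets $A_0,A_1\subset\mathbb R^k$ and $0\le x\le1$,

$$\Phi^{-1}\big(\gamma((1-x)A_0+xA_1)\big)\ge(1-x)\Phi^{-1}(\gamma(A_0))+x\Phi^{-1}(\gamma(A_1)).$$

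*Gaussian isoperimetry* (Borell 1975; Sudakov & Tsirelson 1978)—A set $A$ with smooth boundary and $\gamma(A)=\Phi(y)$ satisfies $\int_{\partial A}\varphi_k\,d\sigma\ge\varphi(y)$.

*The comparison function*—The differential equation in Equation (21) is a form of Weber's equation (Abramowitz & Stegun 1964, Chapter 19). It has a basis of solutions behaving as $y^{-n}[1+O(y^{-2})]$ and $y^{n-1}e^{-y^2/2}[1+O(y^{-2})]$, and these expansions may be differentiated.

Take $y_0=2\sqrt n$ and a solution with $Y(y_0)=0<Y'(y_0)$. The function $H=e^{-\sqrt n\,y}$ satisfies $H''+yH'+nH\le0$ for $y\ge y_0$. Thus $(Y'H-YH')/\varphi$ starts positive and is nondecreasing while $Y\ge0$. It follows that $Y/H$ increases, so $Y$ stays positive and contains the power-law solution. After normalization, $Y\sim y^{-n}$ and $-Y'/Y=(n/y)[1+O(y^{-2})]$.

For $n=3$, differentiating $D'+yD=1$ three times shows that $Y=D''/2$ solves the equation. This is Equation (22). For $y>1$, the function $Ye^{y^2/2}/(y^2-1)$ has derivative $e^{y^2/2}/(y^2-1)^2$ and increases from $-\infty$ to $+\infty$. Hence $Y$ has one zero $y_0>1$ and is positive beyond it, with $\kappa=[(y_0^2-1)\varphi(y_0)]^{-1}$.

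## B. REGULARITY OF THE LOG ODDS

The function $\Lambda$ is finite and real analytic. It is nonconstant because $\nu$ is not concentrated at zero. Thus the convex function $\ell$ is unbounded above and its level sets have measure zero. Also $\inf\ell<0$, since $\int\Lambda\,d\gamma=\mu<1$.

The posterior of $h$ is proportional to $e^{-|h-\mathbf d|^2/2}\nu(dh)$. Choose $r$ with $\mu_r=\nu(|h|\le r)>0$. Jensen's inequality gives

$$\mathbb E\big[|h-\mathbf d|^2\,\big|\,\mathbf d\big]\le2\ln\mathbb E\big[e^{|h-\mathbf d|^2/2}\,\big|\,\mathbf d\big]\le(r+|\mathbf d|)^2+2\ln(\mu/\mu_r).$$

Consequently $\nabla\ell$, its derivatives, and $\partial_\epsilon\ell$ are polynomially bounded in $\mathbf d$, the last uniformly for small $\epsilon$. Since $\Lambda\le e^t$ on the domain of integration in Equation (12), this justifies the differentiation there and removes the boundary term at infinity.

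Fix $t_0>\inf\ell$ and a point $\mathbf d_*$ with $\ell(\mathbf d_*)<t_0$. On $\{\ell\ge t_0\}$, convexity gives

$$|\nabla\ell(\mathbf d)|\ge\frac{t_0-\ell(\mathbf d_*)}{|\mathbf d-\mathbf d_*|}.$$

The level sets in this region are therefore smooth. The field $X=\nabla\ell/|\nabla\ell|^2$ and its divergence are polynomially bounded there. The coarea formula and the divergence theorem give

$$b(t)=\int_{\ell=t}\frac{\varphi_k}{|\nabla\ell|}\,d\sigma=-\int_{\ell>t}\nabla\cdot(\varphi_kX),$$

which is positive and continuous in $t$. Hence $t(y)$ is continuously differentiable on $\mathbb R$, and $G$ is twice continuously differentiable.
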